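# Rigidity of thin disk configurations by an area argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mishchenko proved that a locally finite thin configuration of overlapping disks, whose contact graph triangulates the sphere or an open disk, is determined by that graph and its overlap angles. We give a short proof of the full theorem. It uses the divergence theorem and one elementary inequality for the area of a lens. The spherical, Euclidean and hyperbolic cases, and the incompatibility of the last two, all follow from a single computation.

## 1. Introduction

Let $\mathcal T$ be a simplicial triangulation of the sphere or of an open disk. In the first case let $\Omega=\hat{\mathbb C}$. In the second let $\Omega$ be either $\mathbb C$ or the unit disk $\mathbb D$, which we regard as the hyperbolic plane.

A *thin configuration for $\mathcal T$ in $\Omega$* is a family of closed round disks $D_v\subset\Omega$, indexed by the vertices of $\mathcal T$, such that:

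- no disk contains another, and no three disks have a common point;
- distinct disks $D_u,D_v$ meet if and only if $uv$ is an edge of $\mathcal T$;
- every compact subset of $\Omega$ meets only finitely many disks.

The *overlap angle* $\theta_{uv}\in[0,\pi)$ of an edge is the angle of the lens $D_u\cap D_v$. It is $0$ for tangent disks.

**Theorem** (Mishchenko [M1, Theorems 1.4 and 1.5]). *Let $(D_v)$ and $(\tilde D_v)$ be thin configurations for $\mathcal T$ in $\Omega$ and $\tilde\Omega$, with the same overlap angles. Then a Möbius or anti-Möbius transformation maps every $D_v$ onto $\tilde D_v$ and maps $\Omega$ onto $\tilde\Omega$. In particular $\Omega=\tilde\Omega$. The transformation is a Euclidean similarity if $\Omega=\mathbb C$ and a hyperbolic isometry if $\Omega=\mathbb D$.*

The degrees need not be bounded, and the angles need not be bounded away from $\pi$.

### Previous results

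For finite packings, rigidity is due to Koebe, Andreev and Thurston; see [K, T]. The spherical case of the theorem also follows from Rivin's work [R], as noted in [M1]. The main difficulty lies in the infinite case.

Rodin and Sullivan [RS] proved rigidity of the hexagonal packing. Schramm [S] proved the theorem for all infinite tangency packings. He and Schramm [HS] recast his argument in terms of the fixed-point index; see also [M2]. He [H] treated angles in $[0,\pi/2]$, without thinness, using maximum principles, vertex extremal length and recurrence of electrical networks.

Mishchenko [M1] proved the theorem as stated through an index theorem for unions of disks. The proof of that index theorem occupies six sections of [M1] and involves an extensive case analysis.

More recently, Ge, Jia, Yu and Zhou [GJYZ, Theorem 1.3] extended He's method to obtuse angles under certain angle conditions. They do not assume thinness, but their Euclidean result requires $\sup\theta_{uv}<\pi$. Luo, Luo and Rao [LLR] derived related rigidity results for convex sets in hyperbolic space from Pogorelov's theorem.

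### What is new

The contribution of this paper is the proof. It uses no fixed-point index, general position argument, maximum principle or extremal length, and it quotes no result about circle packings. I know of no earlier proof along these lines, even for tangency packings.

After a normalization, we build a map $F$ between the two configurations that is Möbius on each gap between the disks and is the identity near $\infty$. We view $F$ as a vector field. The new ingredient is Proposition 4:
$$\int_U\operatorname{div}F\le |U|+|\tilde U|.$$
Here $U$ and $\tilde U$ are the unions of the disks, and $|\cdot|$ denotes area. The divergence theorem then forces $F'=1$ on every gap.

Several ideas are borrowed. Mapping gaps by Möbius transformations is standard in circle packing. The displacement $F(z)-z$ is the central object of [HS] and [M1]. We estimate the signed area it encloses instead of its winding number, in the spirit of the area principle for univalent functions [D] and of Minkowski's mixed area. The cells in Section 3 are the usual power cells of a union of disks [E].

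Throughout, a tilde marks the corresponding object for the second configuration.

## 2. The gaps

This section checks that a thin configuration looks as one expects.

If $uvw$ is a face, the connected set $D_w$ meets $D_u$ and $D_v$ but not $D_u\cap D_v$. So $D_u$ and $D_v$ do not cover the sphere. Hence adjacent disks are externally tangent, or their circles cross at two points. We call the points of $\partial D_u\cap\partial D_v$ *corners*, and put
$$A_{vu}=\partial D_v\cap D_u .$$
This set is a closed arc or a point. For fixed $v$, the sets $A_{vu}$ are pairwise disjoint by thinness. Their complement in $\partial D_v$ therefore consists of exactly $\deg v$ open arcs, the *free arcs* of $v$.

**Lemma 1.** *Let $uvw$ be a face. The set $\hat{\mathbb C}\setminus(D_u\cup D_v\cup D_w)$ has two components. Each is a circular triangle with one side on each of the three circles. If $I$ is either triangle, and $\tilde I$ is either triangle of the same face in the second configuration, then a Möbius or anti-Möbius map takes $D_u,D_v,D_w,I$ to $\tilde D_u,\tilde D_v,\tilde D_w,\tilde I$.*

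*Proof.* Send a point of $\partial D_u\cap\partial D_v$ to $\infty$. This point is not in $D_w$. After a similarity, $D_w$ is therefore the closed unit disk, and $D_u,D_v$ are the half-planes
$$\{z\cdot n_u\ge\cos\theta_{uw}\},\qquad \{z\cdot n_v\ge\cos\theta_{vw}\},$$
where $n_u,n_v$ are unit vectors making the angle $\pi-\theta_{uv}$.

The complement of $D_u\cup D_v$ is a sector, or a strip if $\theta_{uv}=0$. The disk $D_w$ meets both of its edges and misses $D_u\cap D_v$. So it cuts the sector or strip into two circular triangles.

Each triangle has a corner in $\partial D_u\cap\partial D_v$. By sending that corner of $I$ to $\infty$, we may assume that $I$ is unbounded. The whole picture, including $I$, is now determined by the three angles up to a rotation or reflection. Indeed, in a sector only one triangle is unbounded, and in a strip the two triangles are exchanged by reflection in the line $\mathbb Rn_u$. ∎

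**Lemma 2.**

(a) *Exactly one of the two triangles of a face $f$ meets no disk of the configuration. We call it the gap $I_f$.*

(b) *The open sides of the gaps are exactly the free arcs, each occurring for one face. The gaps are pairwise disjoint.*

(c) *The disks and the closed gaps form a locally finite cover of $\Omega$ by compact subsets of $\Omega$.*

*Proof.* (a) Let $f=uvw$. Deleting $u,v,w$ from the graph of $\mathcal T$ leaves a nonempty connected graph. To see this, note that what remains of the link of each of $u,v,w$ is a nonempty path. Any two of these paths share a vertex, namely the third vertex of the other face on the corresponding edge of $f$. Every remaining vertex is joined to one of these paths by an initial part of a shortest path to $f$.

For a vertex $x\notin f$, put $P_x=D_x\setminus(D_u\cup D_v\cup D_w)$. This is a disk from which at most three pairwise disjoint lenses or boundary points have been cut off, so it is nonempty and connected. If $x,y\notin f$ are adjacent, thinness gives $\emptyset\ne D_x\cap D_y\subset P_x\cap P_y$. Thus $\bigcup_{x\notin f}P_x$ is nonempty and connected, and it lies in one of the two triangles.

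(b) The open side of $I_{uvw}$ on $\partial D_v$ runs between $A_{vu}$ and $A_{vw}$. If a fourth disk contained a point of this side, it would contain nearby points outside $D_v$, and so would meet the gap. Hence the side is a free arc.

A free arc determines the two disks at its ends. So the $\deg v$ faces at $v$ give distinct free arcs, and therefore give all of them. The boundary of each gap lies in the disks. The gaps are thus distinct components of the complement of $\bigcup_vD_v$.

(c) Put $Z=\hat{\mathbb C}\setminus\Omega$. If $Z$ is nonempty, it is connected and misses the disks, so it lies in one triangle of $f$. The complement of that triangle is a compact subset of $\Omega$ and cannot contain all of the infinitely many disks. So that triangle is not $I_f$, and $\overline{I_f}\subset\Omega$.

Suppose $z\in\Omega$ lies in no disk. The corners form a locally finite set, so some path in $\Omega$ joins $z$ to a disk and avoids all corners. Its first point in the union of the disks lies on a free arc. By (b), the path is in a gap just before reaching that point. It has not yet met the boundary of this gap, so $z$ lies in the gap too.

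Finally, a compact connected subset of $\Omega$ that meets $\overline{I_f}$ either lies in $I_f$ or meets one of the three disks of $f$. This happens for only finitely many faces $f$. ∎

For each face $f$, use Lemma 1 to choose a Möbius or anti-Möbius map $M_f$ with
$$M_f(I_f)=\tilde I_f,\qquad M_f(D_v)=\tilde D_v\quad(v\in f).$$

**Lemma 3.** *If one of the maps $M_f$ is Möbius, then all of them are.*

*Proof.* Let $f$ and $g$ be the two faces on an edge $uv$. The sides of $I_f$ and $I_g$ on $\partial D_v$ are the two free arcs next to $A_{vu}$, so they leave $A_{vu}$ in opposite directions. The same holds in the second configuration.

Orient each circle as the boundary of its disk. Then $M_f$ is Möbius exactly when the sides of $I_f$ and $\tilde I_f$ leave $A_{vu}$ and $\tilde A_{vu}$ in the same direction. This holds for $f$ if and only if it holds for $g$. Any two faces are joined by a chain of adjacent faces, so the lemma follows. ∎

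## 3. The comparison map

**Normalization.** Fix a face $f_0$. Apply $M_{f_0}^{-1}$ to the second configuration. Then apply to both configurations a Möbius map that sends a point of $I_{f_0}$ to $\infty$. We keep the same notation for all transformed objects, including $\Omega,\tilde\Omega$ and their complements $Z,\tilde Z$. Now
$$\infty\in I_{f_0}=\tilde I_{f_0},\qquad M_{f_0}=\mathrm{id},$$
and every $M_f$ is Möbius by Lemma 3.

Fix an open Euclidean disk $B$ containing $\hat{\mathbb C}\setminus I_{f_0}$. For both configurations, $B$ contains all the disks and all the other gaps. It also contains $Z$ and $\tilde Z$.

Let $c_v$ and $r_v$ be the center and radius of $D_v$, and put $U=\bigcup_vD_v$. No point lies in three disks, so $\sum_v\pi r_v^2\le2|B|$, and likewise for the $\tilde r_v$. Hence
$$\sum_v r_v^2<\infty,\qquad \sum_v \tilde r_v^2<\infty,\qquad \sum_v r_v\tilde r_v<\infty. \tag{1}$$

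**Cells.** The *chord* of an edge $uv$ is the segment joining the corners of $D_u\cap D_v$. It cuts this lens into two *caps*, the convex hulls of $A_{vu}$ and $A_{uv}$. For tangent disks, the chord and both caps are a single point.

Remove from $D_v$ the caps over all the arcs $A_{vu}$, and call the closure of what remains the *cell* $K_v$. The lenses are pairwise disjoint. So $K_v$ is a convex body, bounded alternately by free arcs and chords, with perimeter at most $2\pi r_v$. The cells cover $U$, and two cells meet only along a common chord.

**Definition of $F$.** Put $F=M_f$ on $\overline{I_f}$. By Lemma 2(b), two closed gaps can meet only at a point where two disks are tangent. Both maps send such a point to the corresponding point of tangency, so the definitions agree.

The map $F$ sends each free arc onto the corresponding free arc and preserves its direction. It therefore sends the first and last endpoints of $A_{vu}$ to those of $\tilde A_{vu}$. Extend $F$ affinely over each chord. This gives piecewise smooth homeomorphisms $\partial K_v\to\partial\tilde K_v$.

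Finally, choose interior points $p\in K_v$ and $\tilde p\in\tilde K_v$, and extend radially:
$$F\big(p+s(z-p)\big)=\tilde p+s\big(F(z)-\tilde p\big),\qquad z\in\partial K_v,\quad 0\le s\le1 .$$
This extension is Lipschitz on $K_v$. By Lemma 2(c), $F$ is defined on all of $\Omega$ and is locally Lipschitz on $\Omega\setminus\{\infty\}$. It maps each cell and each closed gap onto its counterpart.

**The divergence on a cell.** Write $a\times b=\operatorname{Im}(\bar ab)$. If $F=P+iQ$, then $\operatorname{div}F\,dx\wedge dy=dP\wedge dy+dx\wedge dQ$. Parametrize $\partial K_v$ counterclockwise by $z(t)$, and put $\tilde z(t)=F(z(t))$. In the coordinates $(s,t)$ on $K_v$,
$$\operatorname{div}F\,dx\wedge dy=s\,\big[(\tilde z-\tilde p)\times z'+(z-p)\times\tilde z'\big]\,ds\wedge dt .$$

This has two consequences. First, since $|z-p|\le 2r_v$ and $|\tilde z-\tilde p|\le2\tilde r_v$, we have $\int_{K_v}|\operatorname{div}F|\le4\pi r_v\tilde r_v$. By (1), $\operatorname{div}F$ is integrable on $U$.

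Second, since $\oint dz=\oint d\tilde z=0$, we may replace $p,\tilde p$ by $c_v,\tilde c_v$ after integrating. Thus
$$\int_{K_v}\operatorname{div}F=\frac12\oint_{\partial K_v}\big[(\tilde z-\tilde c_v)\times dz+(z-c_v)\times d\tilde z\big]. \tag{2}$$

## 4. The area inequality

**Proposition 4.** $\displaystyle\int_U\operatorname{div}F\le|U|+|\tilde U|$.

For tangency packings this is immediate: the right side of (2) is at most $2\pi r_v\tilde r_v\le\pi r_v^2+\pi\tilde r_v^2$. The following proof accounts for the overlaps.

*Proof.* Let $2\omega_{vu}$ be the angle that $A_{vu}$ subtends at $c_v$. For an edge $uv$, put $\ell=|c_u-c_v|$ and let $2h$ be the length of the chord. The triangle formed by $c_v$, $c_u$ and a corner has angles $\omega_{vu}$, $\omega_{uv}$ and $\pi-\theta_{uv}$. Hence
$$\omega_{vu}+\omega_{uv}=\theta_{uv},\qquad h=r_v\sin\omega_{vu}=r_u\sin\omega_{uv},\qquad \ell=r_v\cos\omega_{vu}+r_u\cos\omega_{uv}. \tag{3}$$
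These identities also hold for tangent disks.

A cap of the unit disk over an arc of angle $2t$ has area $S(t)=t-\sin t\cos t$. Summing the areas of the cells gives
$$|U|=\sum_v r_v^2\Big(\pi-\sum_{u\sim v}S(\omega_{vu})\Big). \tag{4}$$

Average the angles of the two configurations, and define
$$\mu_{vu}=\tfrac12(\omega_{vu}+\tilde\omega_{vu}),\qquad W_v=\pi-\sum_{u\sim v}S(\mu_{vu}).$$
Since $\sum_{u\sim v}\mu_{vu}<\pi$, arcs of angles $2\mu_{vu}$ can be placed disjointly on the unit circle. Their caps are then disjoint, so $W_v\ge0$.

We will prove
$$\int_U\operatorname{div}F\le\sum_v2r_v\tilde r_vW_v \tag{5}$$
and
$$\sum_vr_v^2W_v\le|U|,\qquad\sum_v\tilde r_v^2W_v\le|\tilde U|. \tag{6}$$
The proposition follows from these, because $W_v\geq 0$ and $2r_v\tilde r_v\le r_v^2+\tilde r_v^2$.

In each sum below, the terms belonging to a vertex $v$ have total absolute value at most a fixed constant times $r_v^2+\tilde r_v^2$. By (1), we may therefore regroup them freely.

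*Proof of (5).* Sum (2) over all vertices, and treat the free arcs and the chords separately.

On the free arcs of $v$ we have $|z-c_v|=r_v$ and $|\tilde z-\tilde c_v|=\tilde r_v$. These arcs have total length $2r_v(\pi-\sum_u\omega_{vu})$, and their images have total length $2\tilde r_v(\pi-\sum_u\tilde\omega_{vu})$. Their contribution is therefore at most
$$2r_v\tilde r_v\Big(\pi-\sum_{u\sim v}\mu_{vu}\Big). \tag{7}$$

The chord of $uv$ is traversed in opposite directions by $\partial K_v$ and $\partial K_u$. Let $e$ be the chord vector, directed as in $\partial K_v$, and let $\tilde e$ be the vector of its image. The two contributions add up to
$$\tfrac12\big[(\tilde c_u-\tilde c_v)\times e+(c_u-c_v)\times\tilde e\big]\le\tilde\ell h+\ell\tilde h .$$
By (3) and the addition formula for the sine,
$$\tilde\ell h+\ell\tilde h=r_v\tilde r_v\sin2\mu_{vu}+r_u\tilde r_u\sin2\mu_{uv}. \tag{8}$$
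Summing (7) over the vertices and (8) over the edges gives (5).

*Proof of (6).* Fix an edge $uv$, write $\theta=\theta_{uv}$, and consider
$$\varphi(t)=r_v^2S(t)+r_u^2S(\theta-t),\qquad0\le t\le\theta .$$
The value $\varphi(\omega_{vu})$ is the area of the lens $D_u\cap D_v$. We claim that it is the minimum of $\varphi$.

By (3), $r_v\sin t-r_u\sin(\theta-t)=\ell\sin(t-\omega_{vu})$. Since $S'(t)=2\sin^2t$, we get
$$\varphi'(t)=2\ell\,\big[r_v\sin t+r_u\sin(\theta-t)\big]\sin(t-\omega_{vu}).$$
As $\theta<\pi$, this is nonpositive for $t\le\omega_{vu}$ and nonnegative for $t\ge\omega_{vu}$. The claim follows.

The two configurations have the same overlap angles, so $\mu_{vu}+\mu_{uv}=\theta$. Taking $t=\mu_{vu}$ gives
$$r_v^2S(\mu_{vu})+r_u^2S(\mu_{uv})\ \ge\ r_v^2S(\omega_{vu})+r_u^2S(\omega_{uv}).$$
Sum this over the edges and compare with (4). The result is the first inequality in (6), and the second follows by symmetry. ∎

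## 5. Proof of the theorem

If $\mathcal T$ triangulates an open disk, each of $Z$ and $\tilde Z$ is a point or a closed Euclidean disk. Let $\rho,\tilde\rho\ge0$ be their radii. In the spherical case both sets are empty, and we put $\rho=\tilde\rho=0$. We estimate $\int_{B\setminus Z}\operatorname{div}F$ from both sides.

**Upper bound.** Put $J=B\cap\bigcup_fI_f$. By Lemma 2(c), $B\setminus Z$ is the disjoint union of $J$ and $U$. Likewise $B\setminus\tilde Z$ is the disjoint union of $\tilde J$ and $\tilde U$.

The map $F:J\to\tilde J$ is a holomorphic bijection, so $\int_J|F'|^2=|\tilde J|$. On $J$ we have
$$\operatorname{div}F=2\operatorname{Re}F'=1+|F'|^2-|F'-1|^2 .$$
In particular $\operatorname{div}F$ is integrable on $J$, and hence on $B\setminus Z$. Integrating over $J$ and adding Proposition 4 gives
$$\int_{B\setminus Z}\operatorname{div}F\ \le\ 2|B|-\pi\rho^2-\pi\tilde\rho^2-\int_J|F'-1|^2. \tag{9}$$

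**Lower bound.** We claim that
$$\int_{B\setminus Z}\operatorname{div}F\ \ge\ 2|B|-2\pi\rho\tilde\rho. \tag{10}$$
Since $F(z)=z$ on $\partial B$, the flux of $F$ through $\partial B$ is $2|B|$. In the spherical case, (10) is just the divergence theorem.

Otherwise, let $Z_\varepsilon$ be the closed disk of radius $\rho+\varepsilon$ concentric with $Z$, and let $n$ be its outer unit normal. Let $\tilde a$ be the center of $\tilde Z$. A constant field has zero flux, so for small $\varepsilon>0$ the divergence theorem gives
$$\int_{B\setminus Z_\varepsilon}\operatorname{div}F=2|B|-\int_{\partial Z_\varepsilon}(F-\tilde a)\cdot n\,|dz|\ \ge\ 2|B|-2\pi(\rho+\varepsilon)\max_{\partial Z_\varepsilon}|F-\tilde a| .$$

Fix $\delta>0$. The set $\{|w-\tilde a|\ge\tilde\rho+\delta\}\cup\{\infty\}$ is a compact subset of $\tilde\Omega$. By Lemma 2(c), it meets only finitely many cells and closed gaps of the second configuration. Their counterparts in the first configuration form a compact subset of $\Omega$, which misses $\partial Z_\varepsilon$ when $\varepsilon$ is small. For such $\varepsilon$ we have $|F-\tilde a|<\tilde\rho+\delta$ on $\partial Z_\varepsilon$. Letting $\varepsilon\to0$ and then $\delta\to0$ proves (10).

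**Conclusion.** Together, (9) and (10) give
$$\pi(\rho-\tilde\rho)^2+\int_J|F'-1|^2\ \le\ 0 .$$
Hence every $M_f$ is a translation. If two faces share a vertex $v$, both of their translations take $D_v$ to $\tilde D_v$, so they are equal. Since $M_{f_0}$ is the identity and $\mathcal T$ is connected, every $M_f$ is the identity. Thus the normalized configurations have the same disks and the same gaps. By Lemma 2(c), they also have the same domain.

Undoing the normalization, we obtain a Möbius or anti-Möbius transformation that takes each original $D_v$ to $\tilde D_v$ and takes the original $\Omega$ onto $\tilde\Omega$. The complement of $\mathbb C$ in the sphere is a single point and the complement of $\mathbb D$ is not, so $\Omega=\tilde\Omega$. Finally, such a transformation is a Euclidean similarity if it preserves $\mathbb C$, and a hyperbolic isometry if it preserves $\mathbb D$. ∎
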